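\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\wth}{\widehat{\theta}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Estimation in CAR($N$)]{Continuous-time Gaussian autoregression of
arbitrary order: uniform error bounds and limit laws}
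\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the maximum likelihood estimator in the $N$-th order linear stochastic
differential equation driven by white noise, with no restriction on the
characteristic roots. For an equation started from rest, the estimation error in
the Fisher norm exceeds $r$ with probability at most
$CN(\sqrt{\ln r}/r)^{1/N}$, for every parameter and every observation time, and
this is the exact worst-case order in $r$. The proof rests on a determinant
inequality derived from Borchardt's identity. For controllable linear systems of
any dimension, we also find all limit laws, both at a fixed parameter and along
arbitrary sequences of parameters.
\end{abstract}

\maketitle

\section{Introduction}

The continuous-time autoregression of order $N$, or CAR($N$), is the solution of
\begin{equation}
\label{car}
X^{(N)}(t)=\theta_1X^{(N-1)}(t)+\dots+\theta_NX(t)+\sigma\dot W(t),\quad t>0,
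\end{equation}
with non-random initial conditions, known $\sigma>0$, and unknown real
$\theta_1,\dots,\theta_N$. Its characteristic polynomial is
$P(z)=z^N-\sum_k\theta_kz^{N-k}$. The vector
$\bX=(X,\dot X,\dots,X^{(N-1)})^\top$ solves
\begin{equation}
\label{sys}
d\bX(t)=\Theta\bX(t)\,dt+B\,dW(t),\quad \bX(0)=x,
\end{equation}
where $\Theta$ is the companion matrix of $P$ and $B=(0,\dots,0,\sigma)^\top$.
We also treat \eqref{sys} in general. Then $W$ is a $d$-dimensional standard
Brownian motion, $B\in\bR^{N\times d}$ has rank $d$, and the pair $(\Theta,B)$
is controllable, that is, the columns of $B,\Theta B,\Theta^2B,\dots$ span
$\bR^N$. The process is observed on $[0,T]$, and we call $(\Theta,B,x,T)$ a
\emph{model}.

The behavior of the maximum likelihood estimator (MLE) for $N=1$ is classical
\cite{Kut}. Basak and Lee \cite{BL} prove strong consistency for a class of
non-ergodic systems that contains every CAR($N$), and ask about asymptotic mixed
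normality. Lin and Lototsky \cite{LL} find the limit distributions in CAR(2) by
a separate analysis of nine configurations of roots. They name CAR($N$) and the
$N\times N$ system as the general problem.

More is known in discrete time. At a fixed parameter, limit laws for
autoregressions with explosive and unit roots are given in
\cite{And,CW88,Jeg,Mon}. Repeated explosive eigenvalues can make least squares
inconsistent in a vector autoregression \cite{Nie,PM13}. Roots approaching the
unit circle are studied in \cite{MPZ,BC,PM07,BP}. Uniform limit theory was
developed by Mikusheva \cite{Mik} for one persistent root, and by Holberg and
Ditlevsen \cite{HD} for vector autoregressions. The assumptions of \cite{HD}
exclude explosive roots, unit roots other than $1$, and Jordan blocks near the
unit circle. Finite-sample bounds appear in \cite{SMTJR,FTM,SR,JP}. They are
sharp for stable systems, but in the explosive case they involve constants and
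burn-in times that depend on the system. Most of these papers allow non-Gaussian
noise, which we do not.

This paper extends the main theorem of \cite{LL} to all orders and all
controllable systems, and makes it uniform in the parameter. For scalar noise we
obtain finite-sample bounds that do not involve the roots or the observation
time, and we determine the exact order of the worst-case tail of the error. We
know of no earlier bound of this kind, in either continuous or discrete time. We
then classify the limit laws along arbitrary sequences of parameters, in which
roots may collide, escape to infinity, or approach the imaginary axis from
either side. The fixed-parameter laws follow as a special case. They have the
form that the discrete-time results suggest.

Section \ref{S2} sets up the problem and summarizes the answers, and Section
\ref{S3} contains the statements. Section \ref{S4} develops the tools, Section
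\ref{S5} gives the proofs, and Section \ref{S6} lists what remains open.

We write $\ii$ for the imaginary unit, ${}^\top$ and ${}^*$ for the transpose and
the conjugate transpose, $|\cdot|$ for the Euclidean (Frobenius) norm, $D$ for
differentiation, and $\Rightarrow$ for convergence in distribution. A matrix is
\emph{stable} if its eigenvalues have negative real parts, and \emph{cyclic} if
each eigenvalue has geometric multiplicity one.

\section{Summary of the main results}
\label{S2}

Put
\[
\Psi_T=\int_0^T\bX\bX^\top dt,\qquad M_T=\int_0^T\bX\,dW^\top .
\]
The matrix $\Psi_T$ is invertible almost surely; see the proof of Theorem
\ref{T3}(a). The drift matrices whose laws are equivalent to the observed one are
$\Theta+Bu$, $u\in\bR^{d\times N}$. By Girsanov's theorem \cite[Chapter 7]{LS},
\begin{equation}
\label{LR}
\ln\frac{dP_{\Theta+Bu}}{dP_\Theta}=\tr(uM_T)-\frac12\tr(u\Psi_Tu^\top).
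\end{equation}
Hence the MLE is
\[
\widehat\Theta_T=\Big(\int_0^Td\bX\,\bX^\top\Big)\Psi_T^{-1}=\Theta+BU_T,
\qquad U_T=M_T^\top\Psi_T^{-1}.
\]
In CAR($N$), with $\bth=(\theta_N,\dots,\theta_1)^\top$, we have
$U_T=(\widehat\bth_T-\bth)^\top/\sigma$.

Let $\cI_T=\bE\Psi_T$ be the Fisher information, and let $\cI_T^0$ be its value
for $x=0$:
\[
\cI^0_T=\int_0^T(T-t)e^{\Theta t}BB^\top e^{\Theta^\top t}dt,\qquad
\cI_T=\cI_T^0+\int_0^Te^{\Theta t}xx^\top e^{\Theta^\top t}dt .
\]
Three random variables measure the quality of estimation:
\[
\cE_T=|U_T\cI_T^{1/2}|,\qquad \Lambda_T=|U_T\Psi_T^{1/2}|^2,\qquad
\mu_T=\lambda_{\min}\big(\cI_T^{-1/2}\Psi_T\cI_T^{-1/2}\big).
\]
The first is the error in the Fisher norm, and the second is twice the maximum
of \eqref{LR}.

As in \cite{LL}, we ask three questions.
\begin{enumerate}
\item \textbf{What are the rate and the limit law?} For $d=1$ the rate is always
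$\cI_T^{1/2}$. Every limit law is assembled from blocks of three types.
\item \textbf{Is there a normal limit with a random rate?} When the eigenvalues
are far from the imaginary axis on the scale $1/T$, and the explosive part is
regular in the sense defined below, the rate $\Psi_T^{1/2}$ gives a standard
normal limit.
\item \textbf{What is the local structure of the likelihood?} Replace $u$ in
\eqref{LR} by $uC_n$, and suppose that
$(C_n\Psi_nC_n^\top,C_nM_n)\Rightarrow(J,\Delta)$ with $J$ invertible. The limit
is locally asymptotically mixed normal (LAMN) if, given $J$, the columns of
$\Delta$ are independent $\mathcal N(0,J)$. It is locally asymptotically normal
(LAN) if $J$ is also non-random. We determine when each property holds.
\end{enumerate}

We now define the blocks. Let $\bK$ be $\bR$ or $\bC$. A standard complex normal
variable or Brownian motion is $(w_1+\ii w_2)/\sqrt2$, with $w_1,w_2$
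independent, real, and standard. Take a controllable pair
$A\in\bK^{k\times k}$, $b\in\bK^{k\times d}$, and a vector $y\in\bK^k$. Let $w$
be a standard Brownian motion in $\bK^d$, and let $\eta$ be an independent
$k\times d$ matrix of independent standard normal variables in $\bK$. A
\emph{block} of size $k$ is a pair $(J,\Delta)$ of one of the following types.
\begin{itemize}
\item \emph{Stable.} The matrix $A$ is stable, and
\[
J=\int_0^\infty e^{As}bb^*e^{A^*s}ds,\qquad \Delta=J^{1/2}\eta .
\]
\item \emph{Neutral.} With $dZ=AZ\,dt+b\,dw$ and $Z(0)=y$,
\[
J=\int_0^1ZZ^*dt,\qquad \Delta=\int_0^1Z\,dw^* .
\]
\item \emph{Explosive.} The matrix $-A$ is stable and, with
$\zeta=y+\int_0^\infty e^{-As}b\,dw$,
\[
J=\int_0^\infty e^{-As}\zeta\zeta^*e^{-A^*s}ds,\qquad \Delta=J^{1/2}\eta .
\]
\end{itemize}
A \emph{sum of blocks} is a pair $(J,\Delta)$ in which $J$ is block diagonal
with blocks $J_c$, and $\Delta$ is the column of the $\Delta_c$. Complex blocks
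occur in pairs that are complex conjugates of each other, and the blocks are
otherwise independent. The sum is \emph{regular} if the matrix $A$ of every
explosive block is cyclic. For $d=1$ this always holds, by controllability.

Table 1 shows how the type depends on the eigenvalue $\lambda$. Its last column
refers to a fixed CAR($N$) and a root of multiplicity $m$, and $j=1,\dots,m$.

\begin{table}[ht]
\caption{The three types of eigenvalues}
\begin{tabular}{lllll}
$T\re\lambda$ & Block & Limit law & Likelihood & Error sizes\\ \hline
$\to-\infty$ & stable & normal & LAN & $T^{-1/2}$\\
bounded & neutral & Brownian functional & not LAMN & $T^{-j}$\\
$\to+\infty$ & explosive & mixed normal & LAMN & $T^{m-j}e^{-T\re\lambda}$
\end{tabular}
\end{table}

\section{Properties of the MLE and of the likelihood ratio}
\label{S3}

We begin with the finite-sample result.

\begin{theorem}[Uniform bounds]
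\label{T1}
Consider any model with $d=1$, in particular any CAR($N$). Put
$\kappa=(\det\cI_T/\det\cI_T^0)^{1/(2N)}$, so that $\kappa=1$ if $x=0$.

{\sc (a)} We have $\bE\det\Psi_T\ge\det\cI_T^0$.

{\sc (b)} There is an absolute constant $C$ such that, for all $\eps>0$, $y>0$,
and $r\ge2$,
\begin{align}
\label{b1}
\bP(\mu_T\le\eps)&\le CN\kappa\,\eps^{1/(2N)},\\
\label{b2}
\bP(\Lambda_T>y)&\le CN\kappa\,e^{-y/(16N^2d)},\\
\label{b3}
\bP(\cE_T>r)&\le CN\kappa\,\big(\sqrt{\ln r}/r\big)^{1/N}.
\end{align}

{\sc (c)} Both statements also hold for the discrete-time autoregression
$X_t=\sum_{k=1}^N\theta_kX_{t-k}+\sigma\epsilon_t$, $t=1,\dots,T$, with $T>N$,
non-random initial values, and independent standard normal $\epsilon_t$. Here
$\Psi_T=\sum_t\bX_{t-1}\bX_{t-1}^\top$ and $M_T=\sum_t\bX_{t-1}\epsilon_t$, with
$\bX_{t-1}=(X_{t-N},\dots,X_{t-1})^\top$.
\end{theorem}

The factor $d=1$ is kept in \eqref{b2} for later reference. For $x=0$,
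inequality \eqref{b2} says that the ellipsoid
\[
\big\{\boldsymbol\vartheta:\
(\widehat\bth_T-\boldsymbol\vartheta)^\top\Psi_T(\widehat\bth_T-\boldsymbol\vartheta)
\le16\sigma^2N^2\ln(CN/\delta)\big\}
\]
covers $\bth$ with probability at least $1-\delta$, for all $\bth$ and $T$. For
general predictable regressors in dimension two or more, no such scale-free
bound exists \cite{CQRZ}.

By \eqref{b3}, the error of the MLE in $v^\top\bth$ is at most of order
$s=\sigma(v^\top\cI_T^{-1}v)^{1/2}$. No estimator does better, by Le Cam's
two-point argument. Indeed, let $\bth'=\bth+\sigma^2\cI_T^{-1}v/s$. The
Kullback--Leibler divergence of $P_{\bth}$ from $P_{\bth'}$ is $1/2$, so their
total variation distance is at most $1/2$. Thus, under one of the two
parameters, any estimator errs by at least $s/2$ with probability at least $1/4$.

\begin{theorem}[Sharpness]
\label{T2}
{\sc (a)} Let $P(z)=(z-1)^N$, $x=0$, and $\eps=\sqrt Te^{-T}$. There are positive
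$c,C$, depending only on $N$, such that for all large $T$
\[
\bP\big(\cE_T\ge ce^T,\ \mu_T\le C\eps^2,\ \Lambda_T\ge cT\big)\ge c\,\eps^{1/N}.
\]
Consequently, for CAR($N$) with $x=0$ and for $r\ge2$,
\[
\sup_{\bth\in\bR^N,\;T>0}\bP(\cE_T>r)\asymp\big(\sqrt{\ln r}/r\big)^{1/N},
\]
with constants depending only on $N$. For $p>0$, the supremum of $\bE\cE_T^p$
over $\bth$ and $T$ is finite if and only if $p<1/N$.

{\sc (b)} The factor $\kappa$ cannot be omitted. For $P(z)=(z-1)^2$ there are
initial conditions $x_T$ such that $\Lambda_T\to\infty$ and $\cE_T\to\infty$ in
probability.
\end{theorem}

Thus even the logarithm in \eqref{b3} is necessary, and the exponent in
\eqref{b1} is optimal. Part (b) shows that a uniform limit theory needs some
control of the initial condition. We use
\[
\rho=x^\top(\Gamma_+^{-1}+\Gamma_-^{-1})x,\qquad
\Gamma_\pm=\int_0^Te^{\pm\Theta t}BB^\top e^{\pm\Theta^\top t}dt .
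\]
This is the least control energy needed to steer the noiseless system from $0$
to $x$ and back, in time $T$ each way. It vanishes for $x=0$ and does not
increase with $T$.

\begin{theorem}[All limit laws]
\label{T3}
Take any sequence of models $(\Theta_n,B_n,x_n,T_n)$ with fixed $N$ and $d$ and
with bounded $\rho$. There are a subsequence, invertible non-random matrices
$C_n$, and a sum of blocks $(J,\Delta)$ such that
\begin{equation}
\label{conv}
(C_n\Psi_nC_n^*,\ C_nM_n)\Rightarrow(J,\Delta),
\end{equation}
with convergence of all moments. The rows of $C_n$ are real for real blocks and
conjugate for conjugate blocks. The total sizes of the stable, neutral, and
explosive blocks are the numbers of eigenvalues $\lambda$ of $\Theta_n$ for which
$T_n\re\lambda$ tends to $-\infty$, stays bounded, and tends to $+\infty$.

{\sc (a)} The matrix $J$ is almost surely invertible if the sum is regular, and
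almost surely singular otherwise.

In the rest of the theorem the sum is regular.

{\sc (b)} $U_nC_n^{-1}\Rightarrow\Delta^*J^{-1}$ and
$\Lambda_n\Rightarrow\tr(\Delta^*J^{-1}\Delta)$.

{\sc (c)} The limit is LAMN if and only if there is no neutral block. It is LAN
if and only if all blocks are stable.

{\sc (d)} If there is no neutral block, then $U_n\Psi_n^{1/2}$ converges in
distribution to a matrix of independent real standard normal variables.
\end{theorem}

Part (c) refers to the real coordinates obtained by replacing each conjugate
pair of rows of $C_n$ with $\sqrt2$ times its real and imaginary parts. This is a
fixed unitary transformation.

\begin{corollary}
\label{C1}
Fix $N$ and $K\ge1$. Consider the class of models with $\rho\le K$ that satisfy at
least one of the following conditions:
\begin{enumerate}
\item $d=1$;
\item any two eigenvalues $\lambda,\lambda'$ of $\Theta$, listed with
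multiplicity, whose real parts exceed $K/T$ satisfy
$|\lambda-\lambda'|\ge\re\lambda/K$.
\end{enumerate}
On this class, \eqref{b1}--\eqref{b3} hold with $\kappa$ replaced by a constant
depending only on $N$ and $K$. Moreover, as $T\min_\lambda|\re\lambda|\to\infty$,
the bounded Lipschitz distance between the law of $U_T\Psi_T^{1/2}$ and the
standard normal law tends to zero uniformly on the class.
\end{corollary}

Condition (2) holds for every system without explosive eigenvalues, whatever its
Jordan structure.

Next, fix $(\Theta,B,x)$ and let $T\to\infty$. Let $X_\mp=\Pi_\mp\bX$ be real
coordinates for the spectral parts of $\Theta$ in the open left and right
half-planes. Then $dX_\pm=\Theta_\pm X_\pm dt+B_\pm dW$. For each imaginary
eigenvalue $\ii\nu$, choose Jordan coordinates. They form chains $y_1,\dots,y_m$
with
\[
dy_j=(\ii\nu y_j+y_{j-1})\,dt+b_j\,dW,\qquad y_0=0 .
\]
We take them real for $\nu=0$ and conjugate for $\pm\nu$. Let $C_T$ be the linear
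map
\[
\bX\mapsto\big(T^{-1/2}X_-,\ (T^{-j}y_j),\ e^{-T\Theta_+}X_+\big).
\]

\begin{theorem}[A fixed system]
\label{T4}
{\sc (a)} As $T\to\infty$, all conclusions of Theorem \ref{T3} hold with this
$C_T$, without passing to a subsequence. There is a real stable block with data
$(\Theta_-,B_-)$ and a real explosive block with data $(\Theta_+,B_+,\Pi_+x)$;
either may be empty. For each $\nu$ there is a neutral block, complex if
$\nu\ne0$. In it, each chain contributes to $Z$ the process $b_1w$ and its first
$m-1$ iterated integrals.

{\sc (b)} Suppose that $\Theta_+$ is not cyclic. Put
\[
\zeta=\Pi_+x+\int_0^\infty e^{-\Theta_+s}B_+dW(s),\qquad
G=\int_0^\infty e^{-\Theta_+s}B_+B_+^\top e^{-\Theta_+^\top s}ds .
\]
Let the columns of $V$ be an orthonormal basis of the orthogonal complement of
$\mathrm{span}\{\Theta_+^k\zeta:k\ge0\}$. Then, in probability,
\[
\widehat\Theta_T\to\Theta-BB_+^\top V(V^\top GV)^{-1}V^\top\Pi_+,
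\]
and this limit differs from $\Theta$ almost surely.
\end{theorem}

Part (b) is the continuous-time counterpart of the inconsistency found in
\cite{Nie,PM13}. Part (a) settles the question of mixed normality raised in
\cite{BL}. It also shows that $\kappa$ stays bounded as $T\to\infty$ for a fixed
system. Two features of \cite{LL} disappear with the present normalization. The
degenerate LAMN limits found there come from rank-one normalizing matrices. And
$\Psi_T^{1/2}$, which \cite{LL} suggests is usually unsuitable, gives a normal
limit in every CAR($N$) without imaginary roots.

Finally, we describe the individual coefficients in CAR($N$). For a root
$\lambda$ of multiplicity $m=m_\lambda$ and $1\le j\le m$, put
$P_{\lambda,j}(z)=P(z)/(z-\lambda)^j$. Define $e_{\lambda,j}=e_{\lambda,j}(T)$ by
\[
\sum_{k=1}^N(\wth_{k,T}-\theta_k)z^{N-k}=\sum_{\lambda,j}e_{\lambda,j}P_{\lambda,j}(z).
\]
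Let $(\xi_{\lambda,j})$ be the row vector $\Delta^*J^{-1}$ of Theorem
\ref{T4}(a), written in the coordinates
$X_{\lambda,j}=\sigma^{-1}P_{\lambda,j}(D)X$. Let $r_{\lambda,j}(T)$ be the error
size in Table 1.

\begin{theorem}[The coefficients of CAR($N$)]
\label{T5}
As $T\to\infty$, jointly in $\lambda$ and $j$,
\begin{align*}
\sqrt T\,e_{\lambda,j}&\Rightarrow\xi_{\lambda,j}&&\text{if }\re\lambda<0,\\
T^je_{\lambda,j}&\Rightarrow\xi_{\lambda,j}&&\text{if }\re\lambda=0,\\
(m-j)!\,(-T)^{j-m}e^{\lambda T}e_{\lambda,j}&\Rightarrow\xi_{\lambda,m}
&&\text{if }\re\lambda>0 .
\end{align*}
Fix $k$. Let $r(T)$ be the most slowly decaying $r_{\lambda,j}(T)$ among the
pairs for which the coefficient of $z^{N-k}$ in $P_{\lambda,j}$ is non-zero.
Then $(\wth_{k,T}-\theta_k)/r(T)$ is tight, and all its limit laws are
non-degenerate. It converges in distribution unless $r$ is attained at a
non-real root with positive real part.
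\end{theorem}

For $N=2$ this gives the rates in Table 2 of \cite{LL}. Two limit formulas in the
arXiv version of \cite{LL} need correction.
\begin{itemize}
\item For a double root $q>0$, the explosive block has
$(J^{-1})_{22}=8q^3/\zeta_1^2$. The constant $4\sqrt2\,q$ in case III(a) there
should therefore be $4q$.
\item For roots $\pm\ii\nu$, we get
$T\wth_{1,T}\Rightarrow(|w(1)|^2-1)/\int_0^1|w|^2dt$ with a complex $w$. This is
the negative of the expression in case IV(a) there.
\end{itemize}

\section{Preparation for the proofs}
\label{S4}

We use standard facts about Wiener chaos, for which see \cite{Jan}.

The first proposition is the key to Theorem \ref{T1}. It relies on Borchardt's
identity \cite{Bor}: for positive $a_j$ and $a'_k$,
\begin{equation}
\label{bor}
\det\Big[\frac1{a_j+a_k'}\Big]\,\per\Big[\frac1{a_j+a_k'}\Big]
=\det\Big[\frac1{(a_j+a_k')^2}\Big],
\end{equation}
where $\per$ is the permanent. Peres and Vir\'ag \cite{PV} used this identity in
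another Gaussian problem, on the zeros of random power series.

\begin{proposition}
\label{P1}
Let $g_1,\dots,g_N$ belong to the real space
$\mathcal H=L^2((0,\infty),u\,du)$. Let $m_1,\dots,m_N\in L^2(0,\infty)$ be real
and non-random, and let $W$ be a scalar Brownian motion. Put
$Y_j(t)=m_j(t)+\int_0^\infty g_j(t+s)\,dW(s)$. Then
\[
\bE\det\Big[\int_0^\infty Y_jY_k\,dt\Big]\ge
\det\Big[\int_0^\infty u\,g_j(u)g_k(u)\,du\Big].
\]
\end{proposition}

\begin{proof}
For $g=(g_1,\dots,g_N)$ and $t,s\in(0,\infty)^N$, define
\[
\Phi_g(t,s)=\frac1{N!}\sum_{\pi\in S_N}\det\big[g_j(t_i+s_{\pi(i)})\big]_{i,j}.
\]
We claim that, with the inner product of $L^2((0,\infty)^{2N})$ on the left,
\begin{equation}
\label{iso}
\langle\Phi_g,\Phi_{g'}\rangle=\det\big[\langle g_j,g'_k\rangle_{\mathcal H}\big].
\end{equation}
Both sides are linear in each $g_j$ and each $g'_k$. Both are continuous in these
arguments, because $\iint g_j(t+s)^2dt\,ds=\|g_j\|_{\mathcal H}^2$. The
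exponentials $e^{-au}$, $a>0$, span a dense subspace of $\mathcal H$, by
uniqueness of the Laplace transform. So it suffices to take $g_j=e^{-a_ju}$ and
$g'_k=e^{-a'_ku}$. In that case
\[
\Phi_g(t,s)=\frac1{N!}\det[e^{-a_jt_i}]\,\per[e^{-a_js_i}].
\]
Integration in $t$ gives $N!\det[1/(a_j+a_k')]$, and integration in $s$ gives
$N!\per[1/(a_j+a_k')]$. Since
$\langle g_j,g_k'\rangle_{\mathcal H}=(a_j+a_k')^{-2}$, the claim \eqref{iso}
becomes \eqref{bor}.

By the Cauchy--Binet formula, the Gram determinant of $Y_1,\dots,Y_N$ equals
$\frac1{N!}\int\det[Y_j(t_i)]^2dt$. For almost every $t$, the projection of
$\det[Y_j(t_i)]$ on the $N$-th Wiener chaos is the multiple integral of the
symmetric kernel $\Phi_g(t,\cdot)$. Hence
$\bE\det[Y_j(t_i)]^2\ge N!\,\|\Phi_g(t,\cdot)\|^2$. Integrate in $t$ and apply
\eqref{iso}.
\end{proof}

To pass from the determinant to tail bounds, we use the Carbery--Wright
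inequality \cite[Theorem 8]{CW}. It says that for a non-zero polynomial $p$ of
degree at most $k$ in a Gaussian vector, and an absolute constant $C$,
\begin{equation}
\label{cw}
\bP(|p|\le\alpha)\le Ck\,(\alpha/\bE|p|)^{1/k}.
\end{equation}
By finite-dimensional approximation, \eqref{cw} extends to continuous polynomials
of a Gaussian element of a Hilbert space. We also use the method of mixtures
\cite{PLS}.

\begin{proposition}
\label{P2}
Suppose that a model, with any $d$, satisfies
$\bE\det\Psi_T\ge\kappa^{-2N}\det\cI_T$ for some $\kappa\ge1$. Then
\eqref{b1}--\eqref{b3} hold with this $\kappa$.
\end{proposition}

\begin{proof}
Put $J=\cI_T^{-1/2}\Psi_T\cI_T^{-1/2}$, $\Delta=\cI_T^{-1/2}M_T$, and $S=\tr J$.
Then $S$ is the squared norm of the Gaussian element $\cI_T^{-1/2}\bX$ of
$L^2([0,T];\bR^N)$, and $\det J$ is a polynomial of degree $2N$ in this element.

In a suitable orthonormal basis the element has independent coordinates
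$\mathcal N(m_j,s_j)$, with $\sum_j(m_j^2+s_j)=\bE S=N$. For $\tau=1/(4N)$ we have
$2\tau s_j\le1/2$, and so
\[
\bE e^{\tau S}=\prod_j(1-2\tau s_j)^{-1/2}
\exp\frac{\tau m_j^2}{1-2\tau s_j}\le e^{2\tau N}=e^{1/2}.
\]
Under the probability measure with density $e^{\tau S}/\bE e^{\tau S}$, the
element is still Gaussian, and the mean of $\det J$ is at least
$e^{-1/2}\kappa^{-2N}$. Applying \eqref{cw} under this measure gives
\[
\bE\big[e^{\tau S};\,\det J\le\alpha\big]\le CN\kappa\,\alpha^{1/(2N)}.
\]
The arithmetic--geometric mean inequality gives $\det J\le e\mu_T(S/N)^{N-1}$.
Splitting into the events $k-1\le S/N<k$, we obtain
\[
\bP(\mu_T\le\eps)\le\sum_{k\ge1}e^{-(k-1)/4}\,CN\kappa\,(e\eps k^{N-1})^{1/(2N)}.
\]
This proves \eqref{b1}.

Now let $0<\eps\le1$. For non-random $u$, the variable
$\exp(\tr(u\Delta)-\frac12\tr(uJu^\top))$ has mean at most one. Averaging over
$u$ with independent $\mathcal N(0,1/\eps)$ entries gives
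\[
\bE\Big[\det(I+J/\eps)^{-d/2}
\exp\Big(\tfrac12\tr\big(\Delta^\top(J+\eps I)^{-1}\Delta\big)\Big)\Big]\le1 .
\]
Outside an event of probability $2\eps$, the bracket is at most $1/\eps$ and
$S\le N/\eps$. The second bound implies $\det(I+J/\eps)\le(2/\eps^2)^N$. If also
$\mu_T>\eps$, then $J^{-1}\le2(J+\eps I)^{-1}$, and
\[
\Lambda_T=\tr(\Delta^\top J^{-1}\Delta)\le2Nd\ln(2/\eps^2)+4\ln(1/\eps)
\le8Nd\ln(2/\eps).
\]
Therefore
\[
\bP\big(\mu_T\le\eps\ \text{ or }\ \Lambda_T>8Nd\ln(2/\eps)\big)
\le CN\kappa\,\eps^{1/(2N)} .
\]
The choice $\eps=2e^{-y/(8Nd)}$ gives \eqref{b2}. Since
$\cE_T^2\le\Lambda_T/\mu_T$ and $d\le N$, the choice $\eps=16Nd\,r^{-2}\ln r$
gives \eqref{b3}. If either choice exceeds $1$, the corresponding bound is
trivial once $C$ is large enough.
\end{proof}

We turn to the limit laws. The process $\bX(T\,\cdot)$ corresponds to the model
$(T\Theta,\sqrt TB,x,1)$. This change of time divides $\Psi_T$ by $T$ and $M_T$
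by $\sqrt T$, and does not alter $\rho$. So we may take $T=1$.

Call a sequence of models \emph{split} if, in some linear coordinates
$X_c=\Pi_{n,c}\bX$, system \eqref{sys} is a finite family of equations
\begin{equation}
\label{split}
dX_c=(\ii\omega I+aA_n)X_c\,dt+\sqrt a\,b_n\,dW,\qquad X_c(0)=y_n,
\end{equation}
with the following properties. The numbers $a\ge1$ and $\omega\in\bR$ depend on
$n$, all data depend on $c$, and the sizes are fixed.
\begin{enumerate}
\item $(A_n,b_n,y_n)\to(A,b,y)$, and $(A,b)$ is controllable.
\item Each equation is stable ($a\to\infty$ and $A$ is stable), neutral ($a=1$),
or explosive ($a\to\infty$ and $-A$ is stable).
\item Some equations are real and have $\omega=0$. The others occur in complex
conjugate pairs.
\item Any two distinct equations of the same type satisfy
$|\ln(a/a')|+|\omega-\omega'|/a\to\infty$.
\end{enumerate}

\begin{proposition}
\label{P3}
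A sequence of models with $T=1$ and bounded $\rho$ has a split subsequence.
\end{proposition}

\begin{proof}
We pass to subsequences freely. Label the eigenvalues $\lambda_{n,j}$ so that
conjugation acts on the labels in the same way for all $n$. We may assume that
each $\re\lambda_{n,j}$ tends to $-\infty$, to a finite limit, or to $+\infty$.
This defines the type of $j$. We may also assume that each ratio
\[
\frac{|\lambda_{n,j}-\lambda_{n,k}|}{1+\min(|\re\lambda_{n,j}|,|\re\lambda_{n,k}|)}
\]
is bounded or tends to infinity. Call $j$ and $k$ equivalent if they have the
same type and this ratio is bounded. The two numbers $1+|\re\lambda|$ are then
comparable, so the relation is transitive. Call its classes clusters.

Choose a representative $\lambda_n$ of each cluster, with conjugate choices for
conjugate clusters. Put $a=1$ for a neutral cluster and $a=|\re\lambda_n|$
otherwise. Put $\omega=0$ for a self-conjugate cluster and $\omega=\im\lambda_n$
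otherwise. Property (4) holds, since otherwise two distinct clusters would be
equivalent.

For large $n$, distinct clusters share no eigenvalue. The spectral decomposition
of $\Theta_n$ then gives \eqref{split}, with property (3) and with controllable
pairs $(A_n,b_n)$. The eigenvalues of $A_n$ are bounded. In a stable or explosive
cluster, their real parts have the appropriate sign and stay away from zero.

It remains to choose a basis within each cluster. Put $F_n=A_n$, $A_n-LI$, or
$-A_n$ in the stable, neutral, or explosive case. For a large constant $L$, the
eigenvalues of $F_n$ lie in a compact subset of the open left half-plane. Use the
input-normal basis of linear system theory, in which
\[
\int_0^\infty e^{F_ns}b_nb_n^*e^{F_n^*s}ds=I,\qquad\text{so that}\qquad
F_n+F_n^*=-b_nb_n^* .
\]
This choice can be made without losing property (3). Taking traces shows that
$b_n$ is bounded. In a unitary basis that makes $F_n$ triangular, its diagonal
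entries are its eigenvalues, and its other non-zero entries are entries of
$-b_nb_n^*$. Hence $F_n$ is bounded. Any limit $(F,b)$ has $F$ stable and
$F+F^*=-bb^*$. Its Gramian is therefore $I$, and the pair is controllable.

Finally, $xx^\top\le\rho\Gamma_\pm$, so
$y_ny_n^*\le\rho\,\Pi_{n,c}\Gamma_\pm\Pi_{n,c}^*$. The right side is at most
$\rho I$ for a stable cluster (sign $+$) and for an explosive one (sign $-$). It
is at most $\rho e^{2L}I$ for a neutral one (sign $+$). Thus $y_n$ is bounded, and
a further subsequence has property (1).
\end{proof}

\begin{proposition}
\label{P4}
For a split sequence, put $Z_c=X_c$ for stable and neutral equations, and
$Z_c=\sqrt a\,e^{-\ii\omega}e^{-aA_n}X_c$ for explosive ones. Let $Z$ be the
column of all $Z_c$. Then $(\int_0^1ZZ^*dt,\int_0^1Z\,dW^\top)$ converges, in
distribution and with all moments, to the sum of the blocks with data $(A,b,y)$.
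\end{proposition}

\begin{proof}
\emph{Step 1: frames.} To a triple $(\tau,a,\omega)$, which we call a frame,
associate the unitary operator
\[
(\cT f)(t)=\sqrt a\,e^{\ii\omega(t-\tau)}f(a(t-\tau))
\]
on $L^2(\bR)$. Associate to it also the noise $w_n$ defined by
$\int f\,dw_n^*=\int\cT f\,dW^\top$. As in profile decompositions, two sequences
of frames satisfy $\langle\cT f,\cT'g\rangle\to0$ for all $f,g$ if
\begin{equation}
\label{orth}
|\ln(a/a')|+a|\tau-\tau'|+|\omega-\omega'|/a\to\infty .
\end{equation}
To see this, take $f,g$ continuous with compact support and argue along
subsequences. If the first term diverges, use
$|\langle\cT f,\cT'g\rangle|\le\sqrt{a'/a}\,\|f\|_1\|g\|_\infty$ or its mirror
image. If the first term converges and the second diverges, the supports are
eventually disjoint. If both converge, use the Riemann--Lebesgue lemma.

Give each neutral equation the frame $(0,1,\omega)$. Give each explosive equation
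an initial frame $(0,a,\omega)$ and a terminal frame $(1,a,\omega)$. Any two of
these frames satisfy \eqref{orth}, and conjugate equations have conjugate noises.
So the Wiener integrals of fixed functions against the noises $w_n$ converge
jointly to integrals against standard Brownian motions. These are real for real
equations, complex and conjugate for conjugate pairs, and otherwise independent.

\emph{Step 2: neutral and explosive equations.} Suppose that $Z$ is replaced by
an adapted process close to it in the norm $(\bE\int_0^1|\cdot|^2dt)^{1/2}$. Then
both integrals change little in $L^1$. It therefore suffices to treat
approximations whose errors are small uniformly for large $n$.

For a neutral equation,
\[
Z_c(t)=e^{\ii\omega t}\Big(e^{A_nt}y_n+\int_0^te^{A_n(t-s)}b_n\,dw_n(s)\Big).
\]
Replace $(A_n,b_n,y_n)$ by $(A,b,y)$. Then freeze the bracket at the left
endpoints of a fine partition of $[0,1]$.

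For an explosive equation, with $w_n$ the noise of the initial frame,
\[
Z_c(t)=\sqrt a\,e^{\ii\omega(t-1)}e^{aA_n(t-1)}
\Big(y_n+\int_0^{at}e^{-A_ns}b_n\,dw_n(s)\Big).
\]
Replace this by $(\cT f_L)(t)\,(y+\int_0^Le^{-As}b\,dw_n)$, where $\cT$ belongs to
the terminal frame and $f_L(s)=e^{As}1_{[-L,0]}(s)$. This process is adapted once
$a>2L$. The error is small for large $L$, because $|e^{-A_ns}|\le Ce^{-cs}$
uniformly for large $n$.

In both cases each component of the approximation is a finite sum
$\sum_k\chi_{n,k}\cT f_k$. Here $f_k$ is fixed, and $\chi_{n,k}$ is a constant
plus a Wiener integral from Step 1 that is determined before the support of
$\cT f_k$ begins. Its It\^o integral is thus $\sum_k\chi_{n,k}\int f_k\,dw_n^*$.
The inner product of two components is
$\sum\chi_{n,k}\bar\chi'_{n,l}\langle\cT f_k,\cT'f'_l\rangle$.

By Step 1, these quantities converge jointly, and inner products between
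different equations tend to zero. Refining the partition and letting
$L\to\infty$, we obtain the neutral and explosive blocks. In the explosive case
the limit of the It\^o integral is $\int_{-\infty}^0e^{As}\zeta\,dw'(s)^*$, with
$w'$ independent of $\zeta$. Given $\zeta$, it has the law of $J^{1/2}\eta$.

\emph{Step 3: stable equations.} The initial condition contributes
$O(a^{-1/2})$ in $L^2[0,1]$ and can be dropped. Each component is then
$z_n(t)=\int_0^th_n(t-s)\,dW(s)$. Here $h_n=\cT g_n$ in the frame
$(0,a,\omega)$, and $g_n$ is a row of $e^{A_ns}b_n1_{s>0}$. The functions $g_n$
converge in $L^1$ and in $L^2$.

Let $K_n$ be the integral operator on $[0,1]$ with kernel $h_n(t-s)$. Its
Hilbert--Schmidt norm is bounded, while $\|K_n\|\le\|h_n\|_1=O(a^{-1/2})$. For
non-random $f$ we have $\bE|\int z_n\bar f\,dt|^2\le\|K_n\|^2\|f\|^2$. So the
inner products of $z_n$ with the approximations of Step 2 tend to zero in
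probability. For two stable components,
\begin{align*}
\bE\int_0^1z_n\bar z_n'\,dt&=\int_0^1(1-t)h_n(h_n')^*dt
=\langle h_n,h_n'\rangle+o(1),\\
\mathrm{Var}\int_0^1z_n\bar z_n'\,dt&\le2\|K_n\|^2\|K_n'\|_{\mathrm{HS}}^2\to0 .
\end{align*}
The inner product $\langle h_n,h_n'\rangle$ tends to an entry of $J_c$ if both
components belong to equation $c$. Otherwise it tends to zero, by \eqref{orth}.

The integrals $\int z_n\,dW^\top$ lie in the second chaos, and their kernels tend
to zero in operator norm. Take a real linear combination of the real and
imaginary parts of these integrals and of the Wiener integrals used in Step 2.
After diagonalization it has the form
\[
\sum_j\big(\alpha_{n,j}\gamma_j+\beta_{n,j}(\gamma_j^2-1)\big),
\]
where the $\gamma_j$ are independent standard normal variables,
$\max_j|\beta_{n,j}|\to0$, and both $\sum\alpha_{n,j}^2$ and $\sum\beta_{n,j}^2$
converge. The logarithm of its characteristic function at $1$ is
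\begin{multline*}
\sum_j\Big(-\tfrac12\ln(1-2\ii\beta_{n,j})-\ii\beta_{n,j}
-\frac{\alpha_{n,j}^2}{2(1-2\ii\beta_{n,j})}\Big)\\
=-\sum_j\beta_{n,j}^2-\frac12\sum_j\alpha_{n,j}^2+o(1).
\end{multline*}
So the stable It\^o integrals are asymptotically normal and independent of the
Wiener integrals. The It\^o isometry, applied also to conjugate equations, shows
that their limiting covariances are those of the stable blocks.

\emph{Step 4: moments.} All entries lie in the sum of the chaoses of order at
most two, and they are bounded in $L^1$. Hence they are bounded in every $L^p$,
and their moments converge.
\end{proof}

The last tool is a perturbation bound of the kind proved by Li \cite{Li}. Its
point is that it does not depend on the condition number.

\begin{lemma}
\label{L1}
Let $F$ and $K$ be real invertible matrices. Let $F=HO$ and $FK=H'O'$ be polar
decompositions, with $H,H'$ positive definite and $O,O'$ orthogonal. Then
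$|O'-O|\le|I-K|+|I-K^{-1}|$.
\end{lemma}

\begin{proof}
We have $H=H'O'K^{-1}O^\top$ and, since $H'$ is symmetric,
$H'=O'K^\top O^\top H$. Hence $Y=O'O^\top-I$ satisfies
\[
H'Y+YH=H'\,O'(I-K^{-1})O^\top+O'(I-K^\top)O^\top H .
\]
Use an orthonormal eigenbasis of $H'$ on the left and one of $H$ on the right.
Each entry of $Y$ is then a convex combination of the corresponding entries of
$O'(I-K^{-1})O^\top$ and $O'(I-K^\top)O^\top$.
\end{proof}

\section{Proofs of Theorems \ref{T1}--\ref{T5}}
\label{S5}

\noindent{\bf Proof of Theorem \ref{T1}.}
Put $g(u)=e^{\Theta(T-u)}B\,1_{u<T}$. For $0<t<T$,
\[
\bX(T-t)=e^{\Theta(T-t)}x+\int_0^\infty g(t+s)\,dW(s),\qquad
\int_0^\infty u\,g(u)g(u)^\top du=\cI_T^0 .
\]
Proposition \ref{P1} gives (a), and Proposition \ref{P2} then gives (b).

In discrete time, reversing time writes the regressors as
$m(t)+\sum_{s\ge0}g(t+s)\epsilon_{s+1}$, $t\ge0$, with $g$ finitely supported.
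The proof of Proposition \ref{P1} applies with sums in place of integrals, with
the weight $u+1$ on $\{0,1,\dots\}$, and with the sequences $a^u$, $0<a<1$, in
place of exponentials. The identity needed is \eqref{bor} with
$1/(1-a_ja_k')$ in place of $1/(a_j+a_k')$. It follows from \eqref{bor} by the
substitution $a\mapsto(1-a)/(1+a)$ and a rescaling of rows and columns. The
condition $T>N$ makes $\cI_T^0$ invertible, and the proof of Proposition
\ref{P2} is unchanged. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{T2}.}
{\sc (a)} We may take $\sigma=1$. Constants depend only on $N$, and $T$ is large.
Identify polynomials of degree less than $N$ with their coefficient vectors in
the basis $g_k(t)=t^k/k!$. For such a polynomial $g$, put
\[
h_g(t)=g(t-T)e^{t-T},\qquad Y_g(t)=\int_0^th_g(t-s)\,dW(s).
\]
The $h_g$ are all the solutions of $P(D)h=0$. So the $Y_g$ are exactly the linear
combinations of the components of $\bX$.

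Let $J$ be the Gram matrix of the $Y_{g_k}$ in $L^2[0,T]$, and let
$\Delta(g)=\int_0^TY_g\,dW$. Every expression linear in $g$ is extended to random
$g$ by linearity. We have
\[
\bE\|Y_g\|^2=\int_0^Tu\,g(-u)^2e^{-2u}du\asymp|g|^2,\qquad\|h_g\|\asymp|g|.
\]
Hence $\cE_T\asymp|J^{-1}\Delta|$, $\mu_T\asymp\lambda_{\min}(J)$, and
$\Lambda_T=\Delta^\top J^{-1}\Delta$.

Define
\begin{gather*}
f_j=\int_0^T\frac{(-s)^j}{j!}e^{-s}dW(s),\qquad F=\sum_{j<N}f_jD^j,\qquad
l(g)=\int_0^Th_g\,dW,\\
R_g(t)=\int_t^Th_g(t-s)\,dW(s),\qquad
Q(g)=\int_0^T\!\!\int_0^sh_g(t-s)\,dW(t)\,dW(s).
\end{gather*}
Taylor's formula gives $\int_0^Th_g(t-s)\,dW(s)=h_{Fg}(t)$. The kernel
$h_g(t-s)$ is a finite sum of products of a function of $t$ and a function of
$s$. Applying It\^o's product formula to each term, we obtain the second of the
identities
\begin{equation}
\label{dec}
Y_g=h_{Fg}-R_g,\qquad \Delta(g)=l(Fg)-Th_g(0)-Q(g).
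\end{equation}
Both $\bE\|R_{g_k}\|^2$ and $\bE Q(g_k)^2$ are at most
$T\int_{-\infty}^0h_{g_k}^2dt\le CT^{2k}\eps^2$.

Write $W=W^\circ+f_0\psi$, with $\psi$ non-random and $W^\circ$ independent of
$f_0$. The variance of $f_0$ tends to $1/2$. Each of $f_j$, $l(g_k)$, $R_{g_k}$,
and $Q(g_k)$ is a polynomial of degree at most two in $f_0$, with coefficients
depending on $W^\circ$. Expand it in Hermite polynomials of $f_0$. This shows that
the second moment of its supremum over $|f_0|\le1$ is at most $C$ times its own
second moment. Moreover, $f_1$ is a bounded multiple of $f_0$ plus a normal
variable that depends only on $W^\circ$ and has variance bounded below.

By Chebyshev's inequality, there is therefore an event $\Omega_0$, determined by
$W^\circ$ and with $\bP(\Omega_0)\ge c$, on which
\[
|f_1|\ge1,\qquad|f_j|+|l(g_k)|\le C,\qquad\|R_{g_k}\|+|Q(g_k)|\le CT^k\eps
\]
for $j,k<N$, whenever $|f_0|\le1$. Put $\delta=\eps^{1/N}$. We work on
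$\Omega_0\cap\{|f_0|\le\delta\}$, which has probability at least $c\delta$.

Write $F=f_0+F_1$. Then $F_1^N=0$ and $F_1^{N-1}g_{N-1}=f_1^{N-1}g_0$. The
polynomial
\[
g=f_1^{1-N}\sum_{k=0}^{N-1}(-f_0)^kF_1^{N-1-k}g_{N-1}
\]
satisfies $|g-g_0|\le C\delta$ and $Fg=-f_1^{1-N}(-f_0)^Ng_{N-1}$, so
$|Fg|\le\eps$. Since $\delta T^N\to0$, formulas \eqref{dec} give
\[
\|Y_g\|\le C\eps,\qquad\Delta(g)=-Te^{-T}(1+o(1)).
\]
Thus $\lambda_{\min}(J)\le C\eps^2$ and
$\Lambda_T\ge\Delta(g)^2/\|Y_g\|^2\ge cT$.

On the span of $g_1,\dots,g_{N-1}$ we have $|F_1g'|\ge c|g'|$, because $F_1$ is
$D$ followed by an operator with bounded inverse. By \eqref{dec},
$\|Y_{g'}\|\ge c|g'|$ on this span. So all eigenvalues of $J$ except the smallest
are at least $c$. Also $|\Delta|\le C$. Expanding $\Delta$ in eigenvectors of $J$
gives
\[
|J^{-1}\Delta|^2\ge\frac{\Lambda_T-C}{\lambda_{\min}(J)}\ge\frac{cT}{\eps^2}
=ce^{2T}.
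\]
This proves the first assertion. Taking $r$ to be a small multiple of $e^T$ gives
the lower bound for the supremum, and \eqref{b3} gives the upper bound. The
statement about moments follows from these two bounds.

{\sc (b)} Take $X(0)=\dot X(0)=m$. Then $\dot X-X=e^TY_{g_0}$ for every $m$, and
$X(t)/m\to e^t$ as $m\to\infty$. For fixed $T$, the statistic $\Lambda_T$
therefore converges to the same statistic computed from the regressors $h_{g_0}$
and $Y_{g_0}$. Use their combination $Y_{g_0}-f_0h_{g_0}=-R_{g_0}$. By
\eqref{dec}, the limit is at least
\[
\big(Te^{-T}+Q(g_0)\big)^2/\|R_{g_0}\|^2 .
\]
Since $Q(g_0)$ and $\|R_{g_0}\|$ are $O_{\bP}(\sqrt Te^{-T})$, this tends to
infinity in probability. Now let $m=m_T$ grow fast enough. Finally,
$\cE_T^2\ge\Lambda_T/\tr(\cI_T^{-1}\Psi_T)$, and this trace has mean $2$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{T3}.}
The convergence \eqref{conv} follows from the change of time and Propositions
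\ref{P3} and \ref{P4}.

{\sc (a)} A stable block is invertible by controllability.

In a neutral block, almost surely the quadratic variation of $v^*Z$ equals
$|b^*v|^2t$ for all $v$ simultaneously. If $J_cv=0$, then $v^*Z\equiv0$, and so
$v^*b=0$. The equation for $Z$ then gives $v^*AZ\equiv0$. Repeating the argument,
we get $v^*A^kb=0$ for all $k$, and hence $v=0$. The same argument applies to
$\Psi_T$.

In an explosive block of size $k$, the range of $J_c$ is the span of
$\zeta,A\zeta,\dots,A^{k-1}\zeta$. The determinant of these vectors is a
polynomial in $\zeta$, and it is non-zero exactly when $A$ is cyclic. By
controllability, $\zeta$ has a density on $\bK^k$. This proves (a).

{\sc (b)} Let $(J_n,\Delta_n)$ be the left side of \eqref{conv}. Then
$U_nC_n^{-1}=\Delta_n^*J_n^{-1}$ and
$\Lambda_n=\tr(\Delta_n^*J_n^{-1}\Delta_n)$. Apply the continuous mapping
theorem.

{\sc (c)} Without neutral blocks, the limit is LAMN by the definition of the
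blocks. The matrix $J_c$ of an explosive block is random, so LAN then holds
exactly when all blocks are stable.

In a neutral block, take $v\ne0$ with $v^*A=\lambda v^*$. Then $\beta=b^*v\ne0$ by
controllability. It\^o's formula for $|v^*Z|^2$ gives
\[
2\re(v^*\Delta_c\beta)\ge-|v^*y|^2-|\beta|^2-2\re\lambda\;v^*J_cv .
\]
The left side is a non-zero real linear function of $\Delta_c$, since it equals
$2|\beta|^2$ at $\Delta_c=b$. Given $J$, it is bounded below. So its conditional
law is not a non-degenerate normal law, and LAMN fails.

{\sc (d)} Work in real coordinates. By (c),
$(J_n,J_n^{-1/2}\Delta_n)\Rightarrow(J,\eta)$, where $\eta$ is a standard normal
matrix independent of $J$. For positive definite $H$, let $O_n(H)$ be the
orthogonal factor in the polar decomposition of $C_n^{-1}H^{1/2}$. Then
\[
(U_n\Psi_n^{1/2})^\top=\Psi_n^{-1/2}M_n=O_n(J_n)\,J_n^{-1/2}\Delta_n .
\]
By Lemma \ref{L1}, the maps $O_n$ are equicontinuous on compact sets of positive
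definite matrices. So every subsequence has a further subsequence along which
$O_n\to O$ locally uniformly. Along it, the limit law is that of $O(J)\eta$,
which is standard normal. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{C1}.}
For a sequence in the class, the limit in Theorem \ref{T3} is regular. Under
condition (1) this is automatic. Under condition (2), the eigenvalues of $A_n$ in
an explosive cluster stay apart, so $A$ has distinct eigenvalues. By convergence
of moments, along the subsequence,
\[
\frac{\bE\det\Psi_n}{\det\bE\Psi_n}\to\frac{\bE\det J}{\det\bE J}>0 .
\]
Since the sequence was arbitrary, the ratio is bounded below on the class, and
Proposition \ref{P2} applies. The second assertion follows from Theorem
\ref{T3}(d) by the same subsequence argument. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{T4}.}
{\sc (a)} After the change of time, $X_\pm$ satisfy \eqref{split} with $a=T$,
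$\omega=0$, and constant data. The coordinates $T^{1/2-j}y_j$ satisfy
\eqref{split} with $a=1$ and $\omega=\nu T$. Their matrix $A$ is the shift along
the chains, their noise coefficients are $T^{1-j}b_j$, and their initial values
tend to zero.

The rows $b_1$ of the different chains for a given $\nu$ are linearly
independent, by controllability of $(\Theta,B)$. Hence the limiting pair is
controllable. The family is split, and Proposition \ref{P4} gives \eqref{conv}
with the stated $C_T$. The proofs of Theorem \ref{T3}(a)--(d) use only
\eqref{conv}.

{\sc (b)} Write $X_+(t)=e^{\Theta_+t}\zeta-R(t)$, where
$R(t)=\int_t^\infty e^{\Theta_+(t-s)}B_+dW(s)$ is stationary with covariance $G$.
Let the columns of $V_0$ be an orthonormal basis of the invariant subspace
$\mathcal C=\mathrm{span}\{\Theta_+^k\zeta\}$. Form $\widetilde C_T$ from $C_T$ by
replacing its explosive coordinates with the two groups
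\[
V_0^\top e^{-T\Theta_+}X_+\qquad\text{and}\qquad
T^{-1/2}V^\top X_+=-T^{-1/2}V^\top R .
\]
The random matrix $\widetilde C_T$ is invertible, because $e^{-T\Theta_+}$
preserves $\mathcal C$. Also, $\sqrt T\,\widetilde C_T$ is bounded.

Consider $\widetilde J_T=\widetilde C_T\Psi_T\widetilde C_T^*$. By Step 2 of
Proposition \ref{P4}, the explosive block of $C_T\Psi_TC_T^*$ converges in
probability to $\int_0^\infty e^{-\Theta_+s}\zeta\zeta^\top
e^{-\Theta_+^\top s}ds$, whose range is $\mathcal C$.

The process $R$ is a moving average with an exponentially decaying kernel, so the
estimates of Step 3 apply to it. They give $T^{-1}\int_0^TRR^\top dt\to G$ and
$T^{-1/2}\int_0^TR\,(C_T\bX)^*dt\to0$ in probability. For the stable coordinates
of $C_T\bX$, the second integral has mean zero, because $R(t)$ is independent of
the past. Thus $\widetilde J_T^{-1}$ is tight and asymptotically block diagonal,
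and its last block tends to $(V^\top GV)^{-1}$.

All groups of $\widetilde C_TM_T$ except the last are tight, by (a). For the
last, put $H_j(t)=\int_0^te^{\Theta_+s}dW_j(s)$. It\^o's product formula gives
\begin{multline*}
\int_0^TX_+\,dW_j=H_j(T)\zeta-H_j(T)e^{-T\Theta_+}R(T)\\
-\int_0^TH_j(s)e^{-\Theta_+s}B_+\,dW(s)-TB_+^{(j)},
\end{multline*}
where $B_+^{(j)}$ is the $j$-th column of $B_+$. The first term lies in
$\mathcal C$. The next two are $O_{\bP}(\sqrt T)$, because
$H_j(s)e^{-\Theta_+s}$ is bounded in $L^2$. So the last group of
$T^{-1/2}\widetilde C_TM_T$ tends to $-V^\top B_+$, and the others tend to zero.
It follows that
\[
U_T=\big(T^{-1/2}\widetilde C_TM_T\big)^*\,\widetilde J_T^{-1}\,
\big(\sqrt T\,\widetilde C_T\big)\to-B_+^\top V(V^\top GV)^{-1}V^\top\Pi_+ .
\]
Finally, $B_+^\top V\ne0$. Otherwise the proper invariant subspace $\mathcal C$
would contain the columns of $B_+$, contrary to controllability. Since $B$ has
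rank $d$, the limit of $\widehat\Theta_T$ differs from $\Theta$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{T5}.}
The $P_{\lambda,j}$ form a basis of the polynomials of degree less than $N$. So
the $X_{\lambda,j}$ are coordinates, and they satisfy
\[
dX_{\lambda,1}=\lambda X_{\lambda,1}dt+dW,\qquad
dX_{\lambda,j}=(\lambda X_{\lambda,j}+X_{\lambda,j-1})\,dt\quad(j>1).
\]
Also $U_T\bX=\sum e_{\lambda,j}X_{\lambda,j}$. In these coordinates, the row
vector $(e_{\lambda,j})$ therefore equals $\xi_TC_T$, where
$\xi_T\Rightarrow\xi$ by Theorem \ref{T4}(a). This gives the first two limits.
For $\re\lambda>0$ it gives
\[
e_{\lambda,j}=e^{-\lambda T}\sum_{i=j}^m\frac{(-T)^{i-j}}{(i-j)!}\,(\xi_T)_{\lambda,i},
\]
and the third limit follows.

Now $\wth_{k,T}-\theta_k=\sum c_{\lambda,j}e_{\lambda,j}$, where $c_{\lambda,j}$
is the coefficient of $z^{N-k}$ in $P_{\lambda,j}$. After division by $r(T)$,
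only the terms attaining $r$ survive, and they all belong to roots of one type.
This proves tightness. It also proves convergence, unless non-constant phases
$e^{-\ii T\im\lambda}$ appear in the explosive case.

In the stable and explosive cases, every limit is a non-zero real linear function
of a vector that is non-degenerate normal given $J$. So it is non-degenerate.

In the neutral case, the limit is a sum of independent terms
$\re(c\,\xi_{\lambda,j})$ with $c\in\bK\setminus\{0\}$, where $\bK$ is the field
of the block. Suppose that one such term equals a constant $\gamma$ almost
surely. Consider the auxiliary family
\[
dZ=(A+bu)Z\,dt+b\,dw,\qquad Z(0)=0,
\]
where $u$ is a row vector in $\bK^m$, $A$ is the shift, and
$b=(1,0,\dots,0)^\top$. Let $\widehat u(t)$ be the MLE of $u$ on $[0,t]$.

When $u=0$, Brownian scaling shows that $\widehat u_j(t)$ has the law of
$t^{-j}\xi_{\lambda,j}$. Hence $\re(c\,\widehat u_j(t))=\gamma t^{-j}$ almost
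surely. The laws for different $u$ are equivalent on $[0,t]$, so this identity
holds under every $u$. If $A+bu$ is stable, then $\widehat u(t)\to u$ by the
ergodic theorem. Thus $\re(cu_j)=0$ on a non-empty open subset of $\bK^m$, which
is impossible. \qed

\section{Summary and discussion}
\label{S6}

The nine regimes of CAR(2) are combinations of three types of blocks. The same
three types describe every order, every regular controllable system, and every
sequence of parameters with bounded $\rho$. Two things can destroy the uniform
picture: a non-cyclic explosive part, which needs $d\ge2$, and a very large
initial condition. Theorems \ref{T4}(b) and \ref{T2}(b) show that both do occur.

For scalar noise, the uniform bounds come from Proposition \ref{P1}. That
proposition makes no use of the differential equation, so it applies to any
regressors obtained by causal time-invariant filtering of a single white noise.

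Several quantitative questions remain open. We have found the exact order in $r$
of the worst-case tail of $\cE_T$, but not the best dependence of the constants
on $N$. By Theorem \ref{T2}(a), the worst-case tail of $\Lambda_T$ decays no
faster than exponentially, but we do not know the best exponent in \eqref{b2}.
For $d\ge2$, the constants in Corollary \ref{C1} come from compactness and are
not explicit. Non-Gaussian noise and discrete sampling of \eqref{car} are not
treated here.

\end{document}
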